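# A complete axiomatisation of branching reactive bisimilarity for all guarded processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reghem and van Glabbeek axiomatised rooted branching reactive bisimilarity for processes without infinite sequences of hidden actions and time-outs. They left open how to relax this restriction. We remove it. Our system is sound and complete for every guarded process, including infinite-state processes that diverge or time out forever. It extends the known systems by two loop laws and one recursion rule, none of which has a semantic side condition. We obtain the same extension for concrete branching reactive bisimilarity.

## 1. Introduction

The process algebra $\mathrm{CCSP}^\theta_t$ has a hidden action $\tau$ and a time-out action $t$. The best previously known completeness results are the following.

* Van Glabbeek [5] axiomatised *strong* reactive bisimilarity for all **guarded** processes, where every prefix counts as a guard. These processes express all finitely branching transition systems.
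* Reghem and van Glabbeek [10, Theorem 32] axiomatised rooted *branching* reactive bisimilarity for **strongly guarded** processes. There recursion must be guarded by visible actions, and no reachable state may start an infinite path of $\tau$- and $t$-transitions. They call this restriction "rather severe" and note that it rules out an algebraic verification of Peterson's protocol.
* For the *concrete* variant, which never elides time-outs, they proved completeness for processes without infinite $\tau$-paths [11].

**New results.** Theorem 1 gives a sound and complete axiomatisation of rooted branching reactive bisimilarity for all guarded processes. This is the same class as in the strong case. Theorem 9 does the same for the concrete variant. No operators or actions are added.

On processes without time-outs, both equivalences are rooted stability-respecting branching bisimilarity. Even this case appears to be new: the axiomatisations of branching congruences known to me that admit divergence, such as [4, 7], concern finite-state processes.

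There are three obstacles, of which the first two are noted in [10].

1. Equations such as $x=t.(a+\tau.x)+t.a$ have several solutions. Our new rule does not use uniqueness. It identifies the default solutions of two specifications when each solves the other.
2. Whether a time-out can be elided depends on the environment. The rule therefore allows a different specification for each environment.
3. Infinite silent paths need not be cycles. Section 6 shows that laws for cycles of length two nevertheless suffice.

The loop laws are modelled on Koomen's fair abstraction rule [1], its version for unstable divergence [2], and the recursion laws of [4]. The new rule is a two-sided relative of Park induction [9]. Its soundness rests on the fact that every solution inherits the transitions of the syntactic solution, which is also used in [3]. Our product constructions descend from Milner's equation merging [8], and the use of infinite specifications follows [5, 6].

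## 2. Preliminaries

### Processes

Let $A$ be any set of visible actions, $A_\tau=A\cup\{\tau\}$, and $\alpha\in A\cup\{\tau,t\}$. The syntax of [5, 10] is
$$E::=0\mid x\mid \alpha.E\mid E+E\mid E\parallel_S E\mid \tau_I(E)\mid \mathcal R(E)\mid\theta_L^U(E)\mid\psi_X(E)\mid\langle x|T\rangle .$$
A specification $T=\{x=T_x\mid x\in V_T\}$ may be countably infinite. Its *default solution* $\langle T\rangle$ is the family $(\langle x|T\rangle)_{x\in V_T}$. We write $E[\rho]$ for substitution.

A *process* is a closed expression in which no variable that is free in an argument of $\theta$ or $\psi$ is bound outside it. A specification is *guarded* if there is no infinite sequence $x_0,x_1,\dots$ in which each $x_{i+1}$ occurs in $T_{x_i}$ outside all prefixes. A process is guarded if all its specifications are. Guarded processes are finitely branching and closed under transitions [5]. **From now on all processes are guarded.**

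The transition rules are the usual ones, with $t$ treated as an ordinary action that is never synchronised, hidden or renamed. Strong bisimilarity is written $\sim$. We use the following terminology, for $X\subseteq A$.

* $P$ is *stable* if it has no $\tau$-transition.
* $P$ is *$X$-idle* if it has no transition labelled in $X\cup\{\tau\}$.
* An *$X$-step* is a $\tau$-transition, or a $t$-transition from an $X$-idle process.
* $\Rightarrow$ denotes a possibly empty $\tau$-path.
* $P\xrightarrow{(\alpha)}P'$ means that $P\xrightarrow{\alpha}P'$, or that $\alpha\in\{\tau,t\}$ and $P'=P$ (an *empty* step).

We need the semantics of $\theta_X=\theta_X^X$ and $\psi_X$.

* If $P$ is $X$-idle, $\theta_X(P)$ has exactly the transitions of $P$. Otherwise it has a $\tau$-transition to $\theta_X(P')$ for each $P\xrightarrow{\tau}P'$, and an $a$-transition to $P'$ for each $P\xrightarrow{a}P'$ with $a\in X$.
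* $\psi_X(P)$ has the $A_\tau$-transitions of $P$. If $P$ is $X$-idle, it also has a $t$-transition to $\theta_X(P')$ for each $P\xrightarrow{t}P'$.

### The equivalence

A *branching reactive bisimulation* [10] is a symmetric set $R$ of pairs $(P,Q)$ and triples $(P,X,Q)$ satisfying the following clauses.

If $R(P,Q)$, then:

* **(1a)** $P\xrightarrow{\alpha}P'$ with $\alpha\in A_\tau$ implies $Q\Rightarrow Q_1\xrightarrow{(\alpha)}Q_2$ with $R(P,Q_1)$ and $R(P',Q_2)$.
* **(1b)** $R(P,X,Q)$ for all $X$.

If $R(P,X,Q)$, then:

* **(2a)** $P\xrightarrow{\tau}P'$ implies $Q\Rightarrow Q_1\xrightarrow{(\tau)}Q_2$ with $R(P,X,Q_1)$ and $R(P',X,Q_2)$.
* **(2b)** $P\xrightarrow{a}P'$ with $a\in X$ implies $Q\Rightarrow Q_1\xrightarrow{a}Q_2$ with $R(P,X,Q_1)$ and $R(P',Q_2)$.
* **(2c)** If $P$ is $X$-idle, then $Q\Rightarrow Q_0$ with $R(P,Q_0)$.
* **(2d)** If $P$ is $X$-idle and $P\xrightarrow{t}P'$, there is a path of $X$-steps from $Q$ to an $X$-idle $Q_1$, every state $Q'$ of which satisfies $R(P,X,Q')$, and $Q_1\xrightarrow{(t)}Q_2$ with $R(P',X,Q_2)$.
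* **(2e)** If $P$ is stable, then $Q\Rightarrow Q_0$ with $Q_0$ stable.

This form of (2d) is equivalent to the original by [10, Lemma 2.1]. Write $P\approx Q$, respectively $P\approx_XQ$, if some such $R$ contains the pair, respectively the triple.

The rooted equivalence $P\approx_rQ$ holds iff the following conditions and their symmetric counterparts hold [10, Proposition 15].

* Each $P\xrightarrow{\alpha}P'$ with $\alpha\in A_\tau$ is matched by some $Q\xrightarrow{\alpha}Q'$ with $P'\approx Q'$.
* If $P$ is $X$-idle, each $P\xrightarrow{t}P'$ is matched by some $Q\xrightarrow{t}Q'$ with $P'\approx_XQ'$.

In particular, $\tau.P\approx_r\tau.Q$ iff $P\approx Q$, and in that case $\alpha.P\approx_r\alpha.Q$ for all $\alpha$. We use four facts from [10, Sections 2 and 4].

* **(F1)** $\approx$ and the $\approx_X$ are equivalences, and together they form a bisimulation. For this bisimulation, all states on the path $Q\Rightarrow Q_1$ in (1a), (2a) and (2b) are related to $P$. If $P$ is stable and related to $Q$, it is related in the same way to every $Q'$ with $Q\Rightarrow Q'$.
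* **(F2)** If $P\approx_XQ$ and both are stable, then one is $X$-idle iff the other is. If they are $X$-idle, then $P\approx Q$.
* **(F3)** $P\approx_XQ$ iff $\theta_X(P)\approx\theta_X(Q)$. Since $\theta_X(\theta_X(P))\sim\theta_X(P)$, it follows that $\theta_X(P)\approx_XP$.
* **(F4)** If $\rho\approx_r\nu$ componentwise, then $E[\rho]\approx_rE[\nu]$.

## 3. The proof system

Let $\mathsf{Ax}$ be the system $Ax_r^\infty$ of [10], with the misprint $x+x=0$ read as $x+x=x$. It is sound for $\approx_r$ [10, Proposition 23]. Besides equational logic and laws for the operators, it contains:

* **(B)** $\alpha.(\tau.(x+y)+x)=\alpha.(x+y)$.
* **(B$_t$)** $\alpha.(t.(x+\sum_it.y_i)+x)=\alpha.(x+\sum_it.y_i)$.
* **(RDP)** $\langle x|T\rangle=T_x[\langle T\rangle]$.
* **(RSP)** If $T$ is well-guarded, from $\rho_x=T_x[\rho]$ for all $x$ infer $\rho_x=\langle x|T\rangle$.
* **(RAA)** From $\psi_X(P)=\psi_X(Q)$ for all $X$ infer $P=Q$.

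For well-guardedness it suffices that $T$ contains no $\tau_I$ and that all occurrences of its variables lie under visible prefixes. Sums are finite and may be empty. As in [5, 10], derivations are well-founded, but a rule may have infinitely many premises.

Let $\mathsf{Ax}_s$ be the system of [5]. It lacks (B) and (B$_t$), and allows (RSP) for every guarded specification. It is sound and complete for strong reactive bisimilarity, which lies between $\sim$ and $\approx_r$. We combine the two known systems by the rule

* **(Str)** If $\mathsf{Ax}_s\vdash P=Q$, infer $P=Q$.

Thus we may use every instance of $\sim$, as well as the law $\tau.P+t.Q=\tau.P$.

**The loop laws.** Here $x$ is not free in the other terms.
$$\tau.\big\langle x\,\big|\,x=\tau.(\tau.x+y)+\tau.w+z\big\rangle=\tau.(y+\tau.w+z)\tag{K$_\tau$}$$
$$\tau.\Big\langle x\,\Big|\,x=v+t.\big(v+t.x+\textstyle\sum_it.y_i\big)+\sum_jt.z_j\Big\rangle=\tau.\big(v+\sum_it.y_i+\sum_jt.z_j\big)\tag{K$_t$}$$

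**The mutual solution principle.** *Sequential* expressions are generated by
$$E::=P\mid\alpha.x\mid\alpha.E\mid E+E\mid\langle x|T\rangle,$$
where $P$ is any process and $T$ is a sequential specification, meaning one with sequential right-hand sides.

Let $\rho,\nu$ be families of processes indexed by a set $V$ of variables. We write $\rho\preceq_X\nu$ for a set of premises of the form
$$\tau.\rho_x=\tau.\langle x|T\rangle,\qquad \psi_X(\mu_x)=\psi_X(T_x[\mu]),\qquad\tau.\mu_x=\tau.\nu_x\qquad(x\in V).$$
Here $\mu$ is a family of processes, and $T$ is a sequential specification with $V_T=V$ and no other free variables. Up to a $\tau$-prefix, the premises say that $\rho$ is the default solution of $T$ and that $\nu$ solves $T$ in environment $X$. The rule is
$$\frac{\rho\preceq_X\nu\quad\text{and}\quad\nu\preceq_X\rho\qquad\text{for all }X\subseteq A}{\tau.\rho_x=\tau.\nu_x}\tag{MSP}$$
The choice of $T$ and $\mu$ may depend on $X$ and on the direction.

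Write $\vdash$ for derivability in $\mathsf{Ax}$ extended with (Str), (K$_\tau$), (K$_t$) and (MSP).

> **Theorem 1.** For all guarded $\mathrm{CCSP}_t^\theta$ processes $P$ and $Q$, we have $P\approx_rQ$ if and only if $\vdash P=Q$.

## 4. Soundness

The rule (Str) is sound by [5], so it remains to treat the new laws and (MSP).

**Lemma 2.** (K$_\tau$) and (K$_t$) are sound.

*Proof.* Let $L$ be the recursive process on the left, $L'$ its successor on the loop, and $D$ the process under the prefix on the right. Take the identity together with all pairs from $\{L,L',D\}$, both as pairs and as triples for every $X$. The two loop transitions are answered by empty steps.

For (K$_\tau$), none of the three processes is stable. Each can copy any other $A_\tau$-transition of the others after at most one $\tau$-step along the loop.

For (K$_t$), all three have exactly the $A_\tau$-transitions of $v$, so they are $X$-idle for the same $X$. When they are $X$-idle, each can copy any other time-out of the others after at most one $t$-step along the loop.

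In both cases the relation is a bisimulation, so $L\approx D$. ∎

**Proposition 3.** (MSP) is sound.

*Proof.* Assume the premises hold for $\approx_r$. Let $E$ range over the variables in $V$ and the sequential expressions with free variables in $V$. Let $R$ be the least symmetric relation such that, for every $E$:

* $R(P,Q)$ if $P\approx E[\rho]$ and $Q\approx E[\nu]$;
* $R(P,X,Q)$ if $P\approx_XE[\rho]$ and $Q\approx_XE[\nu]$.

It suffices to show that $R$ is a bisimulation. Clause (1b) is clear. The premises are symmetric in $\rho$ and $\nu$, so we need only treat the orientation displayed.

Fix $X$, taking $X=\emptyset$ for (1a). Let $T,\mu$ witness $\rho\preceq_X\nu$, and put $p=\langle T\rangle$. Then $\rho\approx p$ and $\nu\approx\mu$. In a sequential expression, free variables occur only in subterms $\alpha.x$. Applying (F4) to these subterms gives $E[\rho]\approx E[p]$ and $E[\nu]\approx E[\mu]$.

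The transition rules assign transitions $E\xrightarrow{\alpha}E'$ to sequential expressions. Give each variable $x$ the transitions of $T_x$. Then the following hold.

**(i)** The transitions of $E[p]$ are exactly the transitions $E[p]\xrightarrow{\alpha}E'[p]$ with $E\xrightarrow{\alpha}E'$.

**(ii)** $E[p]$ and $E[\mu]$ have the same initial actions in $A_\tau$. If $E\xrightarrow{\alpha}E'$ with $\alpha\in A_\tau$, then $E[\mu]\xrightarrow{\alpha}M$ for some $M\approx E'[\mu]$. If $E\xrightarrow{t}E'$ and $E[p]$ is $X$-idle, then $E[\mu]\xrightarrow{t}M$ for some $M\approx_XE'[\mu]$.

For sequential $E$, both statements hold because all variables are guarded. For $E=x$, statement (i) is the rule for recursion. Statement (ii) follows from $\psi_X(\mu_x)\approx_r\psi_X(T_x[\mu])$, the semantics of $\psi_X$, and (F3).

By induction on $k$, using (ii), (F1) and clauses (1a), (2a) and (2d), we obtain:

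**(iii)** Let $E_0\to\dots\to E_k$ be a path whose instance under $p$ consists of $X$-steps, and let $Q\approx_XE_0[\mu]$. Then there is a path of $X$-steps from $Q$ to some $Q'\approx_XE_k[\mu]$, each state of which is $\approx_X$-related to some $E_j[\mu]$. If the given path is a $\tau$-path, so is the new one, and the statement then also holds with $\approx$ in place of $\approx_X$.

*Clauses (1a), (2a), (2b), (2d).* Write $\simeq$ for $\approx$ in the first case and for $\approx_X$ in the others. By (i) and (F1), the transition $P\xrightarrow{\alpha}P'$ has an answer
$$E[p]=E_0[p]\to\dots\to E_k[p]\xrightarrow{(\alpha)}E'[p]$$
with $E_j[p]\simeq P$ for all $j$. By (iii), $Q$ reaches some $Q'\simeq E_k[\mu]$ through states that are $R$-related to $P$. There are three cases.

* If the last step is not empty, (ii) gives a corresponding transition of $E_k[\mu]$. Applying the same clause to $E_k[\mu]\simeq Q'$ completes the answer. Its final state is $R$-related to $P'$ by way of $E'$.
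* If the last step is empty and $\alpha=\tau$, stop at $Q'$.
* If the last step is empty and $\alpha=t$, then $E_k[\mu]$ is $X$-idle. By (2e), (F1) and (F2), a $\tau$-path leads from $Q'$ to an $X$-idle state, through states $\approx_XE_k[\mu]$. Stop there.

*Clauses (2c), (2e).* If $P$ is stable, then $E[p]\Rightarrow E'[p]$ with $E'[p]$ stable and $E'[p]\approx_XP$. By (ii), $E'[\mu]$ is stable. By (iii), (2e) and (F1), $Q\Rightarrow Q_0$ for some stable $Q_0\approx_XE'[\mu]$. This proves (2e).

If $P$ is $X$-idle, then by (F2) and (ii) so are $E'[p]$, $E'[\mu]$ and $Q_0$. Hence $P\approx E'[p]$ and $Q_0\approx E'[\mu]$, so $R(P,Q_0)$. ∎

## 5. Derived laws

In Sections 5–7, equalities between processes are derivable equalities. Write $P\asymp Q$ for $\vdash\tau.P=\tau.Q$. Since (B) gives $\alpha.\tau.y=\alpha.y$, we have $\tau.P\asymp P$, and $P\asymp Q$ implies $\alpha.P=\alpha.Q$ for all $\alpha$.

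A specification $T$ is *linear* if each right-hand side is a sum of terms $\alpha.y$ with $y\in V_T$ and of *constants* $\alpha.P$ with $P$ a process. A family $\nu$ is a *weak solution* of $T$ if $\nu_x\asymp T_x[\nu]$ for all $x$.

**Lemma 4.** Let $S$ and $T$ be linear specifications with the same variables.

(a) If $\rho\asymp\langle T\rangle$ and $\nu$ is a weak solution of $T$, then $\rho\preceq_X\nu$ is derivable for all $X$.

(b) If $\langle S\rangle$ is a weak solution of $T$ and $\langle T\rangle$ is a weak solution of $S$, then $\langle S\rangle\asymp\langle T\rangle$.

(c) If $T$ arises from $S$ by replacing constants $\alpha.P$ by constants $\alpha.P'$ with $P\asymp P'$, then $\langle S\rangle=\langle T\rangle$.

*Proof.* (a) Put $\mu_x:=T_x[\nu]$. Then $\mu\asymp\nu$, so $T_x[\mu]=T_x[\nu]=\mu_x$.

(b) Apply (a) twice, and then (MSP).

(c) By (RDP), each default solution solves the other specification. So (b) gives $\langle S\rangle\asymp\langle T\rangle$, and another use of (RDP) gives equality. ∎

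For $\sigma\in\{\tau,t\}$, a *$\sigma$-sum* is a process $v+\sum_{j=1}^ke_j$ of the following form.

* If $\sigma=\tau$, then $v=0$ and the $e_j$ are arbitrary prefixed processes.
* If $\sigma=t$, then $v$ is a sum of processes with visible prefixes, and every $e_j$ has prefix $t$.

The next lemma restates (B) and (B$_t$).

**Lemma 5 (absorption).** Let $v+\sum_je_j$ be a $\sigma$-sum and $D\asymp v+\sum_je_j$. For every set $J$ of indices,
$$v+\sigma.D+\sum_{j\in J}e_j\asymp D.$$

**Lemma 6 (loops and stars).** Let $D=v+\sum_{j=1}^ke_j$ be a $\sigma$-sum. If $\sigma=\tau$, assume that some $e_j$ has prefix $\tau$.

(a) $\langle x\mid x=\sigma.x+D\rangle\asymp D$.

(b) Every component of the default solution of the following specification is $\asymp D$:
$$h=v+\sigma.h+\sum_j\sigma.s_j,\qquad s_j=v+\sigma.h+e_j\quad(1\le j\le k).$$

*Proof.* (a) The process is strongly bisimilar to $\langle x\mid x=\sigma.(\sigma.x+D)+D\rangle$. Apply (K$_\sigma$).

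(b) For $0\le m\le k$, let $S^m$ consist of the given equations for the $s_j$ together with
$$h=v+\sigma.h+\sum_{j\le m}e_j+\sum_{j>m}\sigma.s_j.$$
Fix $m\ge1$, and put $p=\langle S^{m-1}\rangle$ and $q=\langle S^m\rangle$. With the closed term $Z=\sigma.p_h+\sum_{j<m}e_j+\sum_{j>m}\sigma.p_{s_j}$, law (K$_\sigma$) gives
$$p_h\sim\langle x\mid x=v+\sigma.(v+\sigma.x+e_m)+Z\rangle\asymp v+e_m+Z=S^m_h[p].$$
So $p$ is a weak solution of $S^m$.

Conversely, $q_h=S^m_h[q]$ is a $\sigma$-sum, so absorption gives $q_{s_m}=v+\sigma.q_h+e_m\asymp q_h$. By absorption again,
$$S_h^{m-1}[q]=v+\sigma.q_h+\sum_{j<m}e_j+\sum_{j>m}\sigma.q_{s_j}\asymp q_h.$$
Lemma 4(b) yields $p\asymp q$. Hence $\langle S^0\rangle\asymp\langle S^k\rangle$. Finally, $\langle h|S^k\rangle\asymp D$ by (a), and then $\langle s_j|S^k\rangle\asymp D$ by absorption. ∎

**Example.** This example shows how (MSP) handles elision that depends on the environment. For $i\in\{1,2\}$ write $\bar\imath=3-i$. Let $(p_1,p_2)$ be the default solution of
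$$x_i=t.(a+\tau.x_{\bar\imath})+t.E_i,\qquad\text{where }E_1=a+t.b,\quad E_2=a+t.c.$$
Put $\rho_{ij}=p_i$ and $\nu_{ij}=p_j$. We derive $\rho\preceq_X\nu$.

* If $a\in X$, take the specification $x_{ij}=t.(a+\tau.x_{\bar\imath\bar\jmath})+t.E_i$ and $\mu=\nu$. The premises hold because $\theta_X(E_1)=a=\theta_X(E_2)$.
* If $a\notin X$, take $x_{ii}=p_i$ and $x_{i\bar\imath}=t.x_{i\bar\imath}+t.x_{ii}$, with $\mu_{ii}=p_i$ and $\mu_{i\bar\imath}=t.p_{\bar\imath}+t.(a+\tau.p_i)$. The premises follow from Lemmas 5 and 6(a) and from $\theta_X(a+\tau.p_i)=\tau.p_i$.

By symmetry and (MSP), $p_1\asymp p_2$.

## 6. Bisimulations that ignore the environment

A *plain bisimulation* is a symmetric relation $B$ on processes such that $u\,B\,u'$ implies the following.

* **(P1)** If $u\xrightarrow{\alpha}u_1$ with $\alpha\in A_\tau$, there is a $\tau$-path from $u'$ to some $u''$, and $u''\xrightarrow{(\alpha)}u_1'$ with $u_1\,B\,u_1'$.
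* **(P2)** If $u$ is stable and $u\xrightarrow{t}u_1$, there is a path of $\emptyset$-steps from $u'$ to a stable $u''$, and $u''\xrightarrow{(t)}u_1'$ with $u_1\,B\,u_1'$.
* **(P3)** If $u$ is stable, there is a $\tau$-path from $u'$ to a stable $u''$.

In each clause, all states on the path from $u'$ to $u''$ must be related to $u$.

**Proposition 7.** If $B$ is a plain bisimulation and $P\,B\,Q$, then $P\asymp Q$.

*Proof.* Restrict $B$ to the countably many processes reachable from $P$ or $Q$. For each such process $u$ define the following.

* If $u$ is unstable, let $\sigma_u=\tau$ and $v_u=0$. Its *tasks* are its $A_\tau$-transitions.
* If $u$ is stable, let $\sigma_u=t$, and let $v_u$ be the sum of the terms $a.u_1$ over its visible transitions $u\xrightarrow{a}u_1$. Its tasks are its time-outs.

We write a task as $e=(\alpha,u_1)$. By (Str),
$$u=v_u+\sum_{\text{tasks }(\alpha,u_1)}\alpha.u_1 .$$
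This is a $\sigma_u$-sum, and it has a $\tau$-summand if $\sigma_u=\tau$.

We build a specification in which a related process $u'$ answers the tasks of $u$ one at a time.

**The specification $T$.** Let $V=B\times\mathbb N$. A variable $n=(b,k)$ *lies over* $b=(u,u')$. Put $\pi_1(n)=u$, $\pi_2(n)=u'$ and $h_b=(b,0)$.

If $u$ and $u'$ are both stable, let $v_b$ be the sum of all terms $a.h_{(u_1,u_1')}$ with $a\in A$, $u\xrightarrow{a}u_1$, $u'\xrightarrow{a}u_1'$ and $u_1\,B\,u_1'$. By (P1), $v_b[\pi_1]=v_u$ and $v_b[\pi_2]=v_{u'}$. For the other pairs put $v_b=0$.

A variable $n$ over $b=(u,u')$ gets an equation of one of four kinds.

| kind | equation |
|---|---|
| $\tau$-link | $n=\tau.n+\tau.n^+$ |
| $t$-link | $n=v_b+t.n+t.n^+$ |
| hub | $n=v_b+\sigma_u.n+\sum_{e\text{ task of }u}\sigma_u.n_{b,e}$ |
| end | $n=v_b+\sigma_u.h_b+\alpha.h_{b'}$ |

The kinds are assigned as follows. "Fresh" variables have nonzero index and are each used once.

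1. Suppose $u$ is stable and $u'$ is not. Choose a path $u'=y_0,\dots,y_k$ by (P3). Put $n_0=h_b$ and $n_k=h_{(u,y_k)}$, and take fresh $n_j$ over $(u,y_j)$ for $0<j<k$. For $j<k$, make $n_j$ a $\tau$-link with $n_j^+=n_{j+1}$.
2. For every other $b$, make $h_b$ a hub. For each task $e=(\alpha,u_1)$ of $u$, choose an answer $u'=y_0\to\dots\to y_k\xrightarrow{(\alpha)}u_1'$ by (P1) or (P2). Take fresh $n_j$ over $(u,y_j)$ for $0\le j\le k$, and put $n_{b,e}=n_0$. For $j<k$, make $n_j$ a $\tau$-link or a $t$-link according to the label of $y_j\to y_{j+1}$, with $n_j^+=n_{j+1}$. Make $n_k$ an end *for $e$*, with $b'=(u_1,u_1')$.
3. Make each remaining variable over $b$ a $\tau$-link with $n^+=h_b$.

A $t$-link lies over two stable processes, and so does any hub or end whose first component is stable. In an end equation, $h_b$ is a hub. Iterating $n\mapsto n^+$ from any $n$ leads in finitely many steps to a hub or end $n^*$ with $\pi_1(n^*)=\pi_1(n)$.

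Both $\pi_1$ and $\pi_2$ are weak solutions of $T$. To see this, let $y=\pi_i(n)$. Then $T_n[\pi_i]$ equals either $\tau.y$ plus some summands of $y$, or, with $y$ stable, $v_y+t.y$ plus some time-out summands of $y$. Absorption applies in both cases.

We now prove $\langle T\rangle\asymp\pi_1$ in four steps.

**Step 1: replacing states by stars.** Let $G^*$ have the following equations, for all $u$ and all tasks $e=(\alpha,u_1)$ of $u$:
$$h_u=v_u+\sigma_u.h_u+\sum_e\sigma_u.s_{u,e},\qquad s_{u,e}=v_u+\sigma_u.h_u+\alpha.h_{u_1}.$$
Put $g=\langle G^*\rangle$. For fixed $u$, the components $g(h_u)$ and $g(s_{u,e})$ are strongly bisimilar to those of the star in Lemma 6(b), with the closed terms $\alpha.g(h_{u_1})$ as the $e_j$. Hence
$$g(h_u)\asymp g(s_{u,e})\asymp v_u+\sum_{\text{tasks }(\alpha,u_1)}\alpha.g(h_{u_1}).\tag{1}$$

Let $G$ give each of $h_u$ and $s_{u,e}$ the right-hand side $v_u+\sum\alpha.h_{u_1}$, summed over the transitions $u\xrightarrow{\alpha}u_1$ that are not represented in $v_u$. These components of $\langle G\rangle$ are strongly bisimilar to $u$. So $\langle G\rangle$ is a weak solution of $G^*$, by absorption. By (1) and the law $\tau.x+t.y=\tau.x$, the family $g$ is a weak solution of $G$. Lemma 4(b) gives
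$$g(h_u)\asymp g(s_{u,e})\asymp u.\tag{2}$$

**Step 2: contracting links.** Obtain $T^\circ$ from $T$ by replacing each occurrence of $v_b$ in the table by the closed term $v_u$. Then $\pi_1$ is also a weak solution of $T^\circ$. Put $p=\langle T^\circ\rangle$.

We show $p_n\asymp p_{n^*}$ by induction on the number of links from $n$ to $n^*$. For a $\tau$-link, Lemma 6(a) gives
$$p_n\sim\langle x\mid x=\tau.x+\tau.p_{n^+}\rangle\asymp\tau.p_{n^+}\asymp p_{n^*}.$$
For a $t$-link it gives
$$p_n\asymp v_u+t.p_{n^+}=v_u+t.p_{n^*}\asymp p_{n^*}.$$
The last step is absorption: since $u$ is stable, $p_{n^*}$ equals $v_u$ plus time-out summands.

**Step 3: $p\asymp\pi_1$.** Obtain $T'$ from $T^\circ$ as follows. In the right-hand sides of hubs and ends, replace every variable $m$ by $m^*$. Give each link the equation $n=\tau.n^*$. By Step 2, $p$ is a weak solution of $T'$.

Map each hub with first component $u$ to $h_u$, and each end for a task $e$ of $u$ to $s_{u,e}$. This map turns their equations in $T'$ into the equations of $G^*$, so corresponding default solutions are strongly bisimilar. By (2), $\langle n|T'\rangle\asymp\pi_1(n)$ for hubs and ends, and therefore also for links.

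Lemma 4(a) now gives $\pi_1\preceq_Xp$ by way of $T'$, and $p\preceq_X\pi_1$ by way of $T^\circ$. By (MSP), $p\asymp\pi_1$.

**Step 4: restoring the terms $v_b$.** Take new variables $w_n$ for $n\in V$. Obtain $T^w$ from $T$ by replacing each summand $a.m$ of each $v_b$ by $a.w_m$. The specification
$$\{w_n=\langle n|T^w\rangle\mid n\in V\}$$
is well-guarded. The family $\langle T\rangle$ solves it up to $\sim$. The family $p$ solves it too, because Step 3 and Lemma 4(c) give
$$\langle n|T^w\rangle[p/w]=\langle n|T^w\rangle[\pi_1/w]\sim p_n.$$
By (RSP), $\langle T\rangle=p\asymp\pi_1$.

**Conclusion.** Since $\pi_2$ is a weak solution of $T$, Lemma 4(a) gives $\pi_1\preceq_X\pi_2$ for all $X$. Exchanging the two components in the construction gives $\pi_2\preceq_X\pi_1$. By (MSP), $\pi_1\asymp\pi_2$. ∎

## 7. Completeness

**Proposition 8.** If $P\approx Q$, then $P\asymp Q$.

*Proof.* Let $u,u'$ range over the processes reachable from $P$ or $Q$. Let $V$ consist of the pairs $(u,u')$ with $u\approx u'$, and let $\pi_1,\pi_2$ be the projections. By symmetry and (MSP), it suffices to derive $\pi_1\preceq_X\pi_2$ for a fixed $X$.

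For $u\approx_Xu'$ define a variable $[u,u']$ as follows. If both processes are $X$-idle, it is $(u,u')$, which belongs to $V$ by (F2). Otherwise it is a new variable. Let $W$ be the set of new variables, and extend $\pi_1,\pi_2$ to $W$.

Define a linear specification $U$ on $V\cup W$. The equation of $(u,u')\in V$ has these summands:

* **(V1)** $a.(u_1,u_1')$ whenever $a\in A$, $u\xrightarrow{a}u_1$, $u'\xrightarrow{a}u_1'$ and $u_1\approx u_1'$.
* **(V2)** If $u,u'$ are not both stable: $\tau.(u_1,u_1')$ whenever $u\xrightarrow{(\tau)}u_1$, $u'\xrightarrow{(\tau)}u_1'$ and $u_1\approx u_1'$.
* **(V3)** If both are $X$-idle: $t.[u_1,u_1']$ whenever $u\xrightarrow{(t)}u_1$, $u'\xrightarrow{(t)}u_1'$ and $u_1\approx_Xu_1'$.
* **(V4)** If both are stable but not $X$-idle: the constant $t.u_1$ whenever $u\xrightarrow{t}u_1$.

The equation of $[u,u']\in W$ has these summands:

* **(W1)** The summands described in (V1) for $a\in X$, and the constant $a.u_1$ whenever $u\xrightarrow{a}u_1$ with $a\in A\setminus X$.
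* **(W2)** If $u,u'$ are not both stable: $\tau.[u_1,u_1']$ whenever $u\xrightarrow{(\tau)}u_1$, $u'\xrightarrow{(\tau)}u_1'$ and $u_1\approx_Xu_1'$.
* **(W3)** If both are stable: the constant $t.u_1$ whenever $u\xrightarrow{t}u_1$.

All sums are finite. Whenever (V2), (V3) or (W2) applies, it contributes a self-loop.

**Claim A.** $\langle n|U\rangle\asymp\pi_1(n)$ for all $n\in V\cup W$.

By Proposition 7, it suffices to show that these pairs, their converses and the identity form a plain bisimulation. Let $n$ have components $u,u'$.

Every $\alpha$-transition of $\langle n|U\rangle$ is answered by a step $u\xrightarrow{(\alpha)}u_1$. If $\langle n|U\rangle$ is stable, so is $u$.

For the other direction, observe that a $\tau$-path from $u'$ through states related to $u$ lifts to a path of $U$ with first component $u$, by (V2) or (W2). We check the three clauses.

*(P3).* Lift the path given by (2e) and (F1).

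*(P1).* If $n\in V$, lift the path given by (1a), and finish with (V1) or (V2). If $n\in W$ and the label is in $A\setminus X$, use the constant in (W1). If $n\in W$ and the label is in $X\cup\{\tau\}$, then $u$ is not $X$-idle. So the path given by (2a) or (2b) lifts inside $W$, and we finish with (W1) or (W2).

*(P2).* By (P3) we may assume that $u'$ is stable too. If $u$ is not $X$-idle, use (V4) or (W3). Otherwise $n=[u,u']\in V$, and we take the path given by (2d). Its $\tau$-steps lift by (W2). Its $t$-steps start in $X$-idle states, so they lift by (V3), with $u$ making an empty step. The final step is again provided by (V3).

This proves Claim A.

Let $U_W$ consist of the equations of $U$ for the variables in $W$. The variables of $V$ are free in it. Put
$$r_n:=\langle n|U_W\rangle[\pi_2]\quad(n\in W),\qquad r_n:=\pi_2(n)\quad(n\in V).$$

**Claim B.** $\theta_X(r_n)\asymp\theta_X(\pi_2(n))$ for all $n\in V\cup W$.

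Again we show that these pairs, their converses and the identity form a plain bisimulation. For $n\in V$ the two processes are identical, so let $n=[u,u']\in W$.

The process $r_n$ is not $X$-idle. Indeed, if $u,u'$ are not both stable, it has a $\tau$-loop. If both are stable, neither is $X$-idle, so (2b) and (W1) give it a transition labelled in $X$.

Hence the transitions of $\theta_X(r_n)$ are the $\tau$-transitions to $\theta_X(r_{[u_1,u_1']})$ that come from (W2), and the $a$-transitions to $u_1'$ that come from (W1) with $a\in X$. Each is answered by a possibly empty step of $\theta_X(u')$. If $\theta_X(r_n)$ is stable, so is $\theta_X(u')$.

For the other direction there are two cases.

* Suppose $u'$ is not $X$-idle. Then $\theta_X(u')$ has only transitions labelled in $X\cup\{\tau\}$. The paths from $u$ given by (2a), (2b) and (2e) lift inside $W$, with second component $u'$. Together with (W1) and (W2), this gives (P1) and (P3). Clause (P2) is vacuous.
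* Suppose $u'$ is $X$-idle. By (2e), (F1) and (F2), $u\Rightarrow u_0$ with $u_0$ $X$-idle, through states $\approx_Xu'$. This lifts to a $\tau$-path from $\theta_X(r_n)$ through states related to $\theta_X(u')$. The path ends in $\theta_X(r_{[u_0,u']})$, which is $\theta_X(u')$ itself. All three clauses follow.

This proves Claim B.

**The premises of $\pi_1\preceq_X\pi_2$.** For $n\in V$, obtain $T_n$ from $U_n$ by substituting $\langle w|U_W\rangle$ for each $w\in W$. Then $T$ is a sequential specification on $V$. Since $T$ merely nests the equations of $U$, we have $\langle n|T\rangle\sim\langle n|U\rangle$. Claim A gives the first premise, $\pi_1\asymp\langle T\rangle$.

For $n=(u,u')\in V$, put $\mu_n:=u'$ in case (V4), and $\mu_n:=U_n[\pi_2]$ otherwise. In case (V2), $\mu_n$ equals $\tau.u'$ plus some summands of $u'$. In case (V3), it equals $v_{u'}+t.u'$ plus some time-out summands of $u'$. Absorption gives the third premise, $\mu\asymp\pi_2$.

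By Lemma 4(c), $T_n[\mu]=T_n[\pi_2]=U_n[r]$. So the second premise amounts to $\psi_X(\mu_n)=\psi_X(U_n[r])$.

* In case (V2), no variable of $W$ occurs in $U_n$, so the two sides coincide.
* In case (V4), $\psi_X$ removes all time-outs, and both sides equal $v_{u'}$.
* In case (V3), the two sides equal $v_{u'}+\sum_mt.\theta_X(\pi_2(m))$ and $v_{u'}+\sum_mt.\theta_X(r_m)$, summed over the summands $t.m$ of $U_n$. These are equal by Claim B. ∎

**Proof of Theorem 1.** Soundness was proved in Section 4. For completeness, let $P\approx_rQ$ and $X\subseteq A$. By (Str),
$$\psi_X(P)=\sum_{P\xrightarrow{\alpha}P',\ \alpha\in A_\tau}\alpha.P'\;+\sum_{P\xrightarrow{t}P',\ P\ X\text{-idle}}t.\theta_X(P'),$$
and likewise for $Q$. By the description of $\approx_r$ and (F3), each summand $\alpha.M$ of either sum has a counterpart $\alpha.N$ in the other with $M\approx N$. Proposition 8 gives $\alpha.M=\alpha.N$. Hence $\psi_X(P)=\psi_X(Q)$ for all $X$, and (RAA) yields $P=Q$. ∎

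**Remark.** If $P$ and $Q$ are finite-state, the set $\mathbb N$ in Proposition 7 can be replaced by a finite set. Every specification constructed in Sections 6 and 7 then has finitely many equations. If $A$ is also finite, every use of (MSP) has finitely many premises.

## 8. The concrete variant

Concrete branching reactive bisimilarity [11] is obtained by requiring in (2d) that the path from $Q$ to $Q_1$ is a $\tau$-path and that the final $t$-step is not empty. Facts (F1)–(F4) hold for it as well. The system $\mathsf{Ax}^c$ of [11] omits (B$_t$) and allows $t$ as a guard in (RSP). It is sound for the rooted concrete equivalence; see also [10, Appendix B].

> **Theorem 9.** $\mathsf{Ax}^c$ extended with (Str), (K$_\tau$) and (MSP) is sound and complete for rooted concrete branching reactive bisimilarity on all guarded processes.

*Proof.* Strong reactive bisimilarity implies the rooted concrete equivalence, and the proof for (K$_\tau$) is unchanged. The proof of Proposition 3 transfers $\tau$-paths to $\tau$-paths, and a nonempty final time-out is now matched by a nonempty one. So the system is sound.

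For completeness, restrict (P2) in the same way as (2d). Related stable processes then match each other's time-outs directly, just as they match visible transitions.

In Proposition 7, treat the time-outs of stable processes as visible transitions and include them in $v_u$ and $v_b$. Stable processes then have no tasks, and there are no $t$-links. Delete the $t$-self-loops from the hub equations of $T$ and $G^*$. The equations of these hubs become $h_b=v_b$ and $h_u=v_u$, for which the weak-solution claims and (1) are immediate. Lemmas 5 and 6 are now used only for $\sigma=\tau$. The specification in Step 4 is well-guarded because $t$ counts as a guard.

In Proposition 8, require both steps in (V3) to be nonempty. In Claim A, a time-out of an $X$-idle $u$ is then matched directly once $u'$ is stable. Claim B is unchanged. In case (V3), every transition of $u'$ is represented in $U_n$, so $\mu_n=u'$ without using (B$_t$). The rest of the proof, including the final use of (RAA), is unchanged. ∎
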